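# Edgeworth Expansions and Bootstrap Refinements for Maximum Likelihood in Hidden Markov Models without Cramér's Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the higher-order behavior of the maximum likelihood (ML) estimator in hidden Markov models with finitely many regimes. The studentized estimator of a smooth scalar parameter is shown to have an Edgeworth expansion of every order, with no Cramér-type or Diophantine condition. For continuous observations, smoothness, moment and identification conditions suffice. For discrete observations, the expansion holds if, in addition, the transition matrix is nonsingular and the efficient score is not a sum of functions of single observations. This covers every transition probability, emission probability and Poisson rate in the standard models, although the analogous statement is false for independent lattice data. It follows that parametric bootstrap intervals have coverage error $O(n^{-1})$ when one-sided and $O(n^{-2})$ when symmetric.

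## 1 Introduction

Hidden Markov models describe a time series whose distribution switches among several regimes according to an unobserved Markov chain. The first-order theory of the ML estimator in these models is well understood (Baum and Petrie, 1966; Leroux, 1992; Bickel et al., 1998). In applications, the normal approximation is often replaced by the parametric bootstrap (e.g., Albert, 1991; Fuh and Hu, 2007).

The usual reason for preferring the bootstrap is that it reproduces the leading terms of an Edgeworth expansion (Hall, 1992). For hidden Markov models, the existence of such expansions has remained unsettled. They require control of a characteristic function at high frequencies, which is normally imposed as Cramér's condition. Here the condition concerns a vector of log-likelihood derivatives that depends on the whole path of the filter and has no explicit law. Moreover, many applications involve counts or categorical data. For independent lattice data, even the one-term expansion is false.

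Our main contribution is to establish expansions of every order without assuming such a condition. For continuous observations, the result holds for every smooth scalar parameter. For discrete observations, we show that the memory of the filter removes lattice effects unless the efficient score is additive in the observations. No arithmetic restriction is placed on the parameter value, and the expansions are locally uniform in it. This yields the classical accuracy of the bootstrap. Throughout, the model is correctly specified and its transition probabilities are positive.

The closest earlier work is that of Bickel et al. (2002), who bound log-likelihood derivatives and their expectations and obtain partial second-order asymptotics. Fuh (2006) states an Edgeworth expansion for an approximate root of the likelihood equation, under a non-lattice hypothesis; Jensen (2010) questions the proofs in that paper. The general results of Götze and Hipp (1983), and the bootstrap theory of Andrews (2005) for observed Markov processes, assume a conditional Cramér condition. Expansions for additive functionals and matrix products have been obtained under non-arithmeticity, Diophantine or spectral conditions (e.g., Fernando and Pène, 2022; Xiao et al., 2022; Hafouta et al., 2026). To our knowledge, no expansion of arbitrary order was available for the ML estimator in a hidden Markov model with discrete observations.

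Several of our tools are familiar. Forgetting is obtained by bounding a Dobrushin coefficient through minorization, as in Douc et al. (2004) and Pouzo et al. (2022); its extension to higher derivatives is akin to that of Tadić and Doucet (2020). The reduction to a polynomial statistic follows Bhattacharya and Ghosh (1978), and the conditioning on blocks follows Götze and Hipp (1983). Bai and Rao (1991) showed, for independent data, that smoothness in one direction can suffice. Our four-term differences are analogues of the temporal distances used by Dolgopyat (1998). The new ingredient is a *lower* bound on forgetting. The interaction between two groups of observations vanishes as they move apart, but we show that it cannot drop abruptly. It therefore passes through every scale along every typical sample path.

Section 2 describes the model and the estimator. Section 3 contains the expansions, and Section 4 treats the bootstrap. The proofs are in the Appendix.

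We write $y_1^n=(y_1,\ldots,y_n)$ and call such a sequence a word. Juxtaposition denotes concatenation, and $o^m$ is the word consisting of $m$ copies of the letter $o$. The symbol $\partial^\alpha$ denotes a partial derivative in $\theta$, and $\partial_v$ a directional derivative. $\Phi$ and $\phi$ are the standard normal distribution function and density.

## 2 Model and Estimation

### 2.1 Statistical Model

Let $\Theta\subset\mathbb R^p$ be compact and convex. Under $P_\theta$, the regimes $(S_t)_{t\ge0}$ form a stationary Markov chain on $\{1,\ldots,d\}$, with transition matrix $Q_\theta$ and stationary law $\pi_\theta$. Given the regimes, the observations $Y_t\in\mathbb Y$ are independent, and $Y_t$ has density $g_\theta(\cdot|S_t)$ with respect to a measure $\mu$.

**Example 1 (Gaussian Regimes).** Each $g_\theta(\cdot|s)$ is a normal density, with mean and variance depending on $s$. △

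**Example 2 (Finite Alphabet).** The set $\mathbb Y$ is finite, and $\theta$ lists the free entries of $Q$ and $g$. △

**Example 3 (Poisson Regimes).** Each $g_\theta(\cdot|s)$ is Poisson with rate $\lambda_s$. The rates are distinct, and $\theta$ lists them together with the free entries of $Q$. △

For $r\ge1$, let
$$B_r(y)=1+\max_{s,\,|\alpha|\le r}\ \sup_{\theta\in\Theta}|\partial^\alpha\log g_\theta(y|s)|.$$

**Assumption 1.** (i) The entries of $Q_\theta$ and the values $g_\theta(y|s)$ are strictly positive and infinitely differentiable in $\theta$ on a neighborhood of $\Theta$. (ii) $\sup_\theta E_\theta B_r(Y_1)^k<\infty$ for all $r$ and $k$.

### 2.2 Parameter Estimation

Put $M_\theta(y)=Q_\theta\,\mathrm{diag}(g_\theta(y|s))_s$ and $M_\theta(y_1^n)=M_\theta(y_1)\cdots M_\theta(y_n)$. The log-likelihood of a word $y$ is
$$\ell(y,\theta)=\log\{\pi_\theta^\top M_\theta(y)\mathbf 1\}.$$
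Write $\ell_n(\theta)=\ell(Y_1^n,\theta)$ and $I_n(\theta)=n^{-1}\mathrm{Var}_\theta\nabla\ell_n(\theta)$. Let $\hat\theta$ be a measurable maximizer of $\ell_n$ over $\Theta$. For a smooth real function $\psi$, the studentized estimator is
$$T_n(\theta)=\frac{\psi(\hat\theta)-\psi(\theta)}{\big[\nabla\psi(\hat\theta)^\top\{-\nabla^2\ell_n(\hat\theta)\}^{-1}\nabla\psi(\hat\theta)\big]^{1/2}},$$
set to zero when undefined.

**Assumption 2.** The true value $\theta_0$ is interior to $\Theta$, and:

(i) $\liminf_n n^{-1}E_{\theta_0}[\ell_n(\theta_0)-\ell_n(\theta)]>0$ for all $\theta\ne\theta_0$;

(ii) $I_n(\theta_0)$ converges to a positive definite matrix $I$;

(iii) $\nabla\psi(\theta_0)\neq0$.

**Remark 1 (Discussion of Assumptions 1 and 2).** Assumption 1 holds in Examples 1–3 when probabilities, variances and rates are bounded away from zero. Assumption 2 consists of the identification and information conditions of the first-order theory (Leroux, 1992; Bickel et al., 1998). In particular, $\Theta$ is taken to fix the labels of the regimes. △

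## 3 Edgeworth Expansions

Let $u$ be the unit vector in the direction $I^{-1}\nabla\psi(\theta_0)$, so that $\partial_u\ell_n(\theta_0)$ is proportional to the efficient score for $\psi$. To remove boundary effects from this score, fix a letter $o\in\mathbb Y$ and define, for a word $y$ of length $k$,
$$A(y)=\lim_{m\to\infty}\{\partial_u\ell(o^myo^m,\theta_0)-\partial_u\ell(o^{2m+k},\theta_0)\}.\tag{1}$$
We call $A$ *additive* if $A(yz)=A(y)+A(z)$ for all words $y$ and $z$.

**Assumption 3.** One of the following holds.

(C) $\mathbb Y$ is a connected open subset of a Euclidean space, $\mu$ is Lebesgue measure, and $g_\theta(y|s)$ is infinitely differentiable in $(\theta,y)$.

(D) $\mathbb Y$ is countable, $\mu$ is counting measure, $Q_{\theta_0}$ is nonsingular, and $A$ is not additive.

The following result makes (D) easy to check.

**Proposition 1.** *Suppose Assumptions 1 and 2 hold. Then the limit in (1) exists, and, for some constant $c_0$,*
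$$\sup_nE_{\theta_0}\{A(Y_1^n)+nc_0-\partial_u\ell_n(\theta_0)\}^2<\infty.\tag{2}$$
*If $A$ is additive, then $\nabla\psi(\theta_0)$ is a multiple of the gradient of $\theta\mapsto E_\theta A(Y_1)$ at $\theta_0$.*

*Proof.* See Appendix A.1.

**Remark 2 (Discussion of Assumption 3).** By Proposition 1, $A$ is not additive if some direction in the parameter space changes $\psi$ but leaves the law of $Y_1$ unchanged, to first order.

Non-additivity cannot be dropped from (D). To see this, append to each observation an independent Bernoulli variable whose success probability $\psi$ is a separate parameter. Its ML estimator is a sample proportion. Then $T_n$ has atoms of order $n^{-1/2}$, and no continuous function approximates its distribution function with error $o(n^{-1/2})$. △

We now state the main result.

**Theorem 1.** *Suppose Assumptions 1–3 hold, and let $R\ge1$. There are a neighborhood $\mathcal N$ of $\theta_0$ and polynomials $q_{j,n}(\cdot,\theta)$ such that*
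$$\sup_{\theta\in\mathcal N}\ \sup_{x\in\mathbb R}\Big|P_\theta\{T_n(\theta)\le x\}-\Phi(x)-\sum_{j=1}^Rn^{-j/2}q_{j,n}(x,\theta)\phi(x)\Big|=O(n^{-(R+1)/2}).$$
*The polynomial $q_{j,n}$ is even for odd $j$ and odd for even $j$. Its degree, its coefficients, and each $\theta$-derivative of its coefficients are bounded uniformly in $\theta\in\mathcal N$ and in large $n$.*

*Proof.* See Appendix A.3.

The polynomials are those of the formal Edgeworth expansion; see (A.7). Their validity rests on the next theorem. Let $W_n=(\partial^\alpha\ell_n(\theta))_{1\le|\alpha|\le r}\in\mathbb R^D$. Let $\bar u\in\mathbb R^D$ equal $u$ in the coordinates with $|\alpha|=1$, and zero elsewhere.

**Theorem 2.** *Suppose Assumptions 1–3 hold, and let $r\ge1$. There are $\delta>0$ and a neighborhood $\mathcal N$ of $\theta_0$ such that, for all $\epsilon,K>0$,*
$$|E_\theta\exp(i\xi\cdot W_n)|=O(n^{-K})$$
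*uniformly over $\theta\in\mathcal N$ and over $\xi$ with $n^{-1/2+\epsilon}\le|\xi|\le n^K$ and $\big|\xi/|\xi|-\bar u\big|\le\delta$.*

*Proof.* See Appendix A.2.

The bound is confined to a cone because $W_n$ may be degenerate, or lattice, in other directions. Only frequencies in this cone and its negative affect the distribution of $T_n$.

**Example 4 (Verification for the Standard Models).** In Example 1, condition (C) holds, so Theorem 1 applies to every $\psi$. In Examples 2 and 3, suppose that $d\ge2$ and that $Q=Q_{\theta_0}$ is nonsingular.

*Transition probabilities.* The perturbation $Q+t(Q-\mathrm{Id})$ preserves $\pi$, and hence the law of $Y_1$. It changes every entry of $Q$. By Remark 2, (D) holds for every transition probability and every expected regime duration.

*Emission probabilities.* In Example 2, take $h$ with $\sum_yh(y)=0$. Add $th/\pi(s)$ to $g(\cdot|s)$ and subtract $th/\pi(s')$ from $g(\cdot|s')$, where $s'\neq s$. This preserves the law of $Y_1$, so (D) holds for every emission probability.

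*Poisson rates.* In Example 3, suppose $A$ is additive. Let $\Lambda,\mathbf l,\mathbf r$ be the Perron eigenvalue and eigenvectors of $M_\theta(o)$, with $\mathbf l^\top\mathbf r=1$. The matrices $\Lambda^{-m}M_\theta(o)^m$ converge to $\mathbf r\mathbf l^\top$ together with their derivatives. Hence
$$A(y_1^k)=\partial_u\log\{\Lambda^{-k}\mathbf l^\top M_\theta(y_1^k)\mathbf r\}.$$
Put $c_s(x)=(\mathbf l^\top M_\theta(x)Q_\theta)_s\,e^{-\lambda_s}\mathbf r_s$ and $f(y)=A(y)+\partial_u\log\Lambda$. Additivity for the two-letter word $xy$ gives
$$\sum_s\big[\partial_uc_s(x)-f(x)c_s(x)+c_s(x)\{y\,\partial_u\log\lambda_s-f(y)\}\big]\lambda_s^y=0 .$$
The matrix $(c_s(x))$, $0\le x<d$, is a Vandermonde matrix multiplied by nonsingular matrices. Thus, for each $s$, the function $\lambda_s^y\{y\,\partial_u\log\lambda_s-f(y)\}$ is a linear combination of $\lambda_1^y,\ldots,\lambda_d^y$.

Taking the largest rate shows that $f$ is affine up to exponentials with bases below one. Taking the smallest shows the same with bases above one. By linear independence, $f$ is affine. By Proposition 1, (D) therefore holds unless $\nabla\psi(\theta_0)$ is proportional to the gradient of the stationary mean $\sum_s\pi(s)\lambda_s$. In particular, it holds for each rate. △

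## 4 Bootstrap Inference

Let $F_n(\cdot,\theta)$ and $\bar F_n(\cdot,\theta)$ be the distribution functions of $T_n(\theta)$ and $|T_n(\theta)|$ under $P_\theta$. For a fixed level $\gamma\in(0,1)$, let $c_n(\theta)$ and $\bar c_n(\theta)$ be their $\gamma$-quantiles. The parametric bootstrap evaluates these objects at $\hat\theta$.

**Theorem 3.** *Suppose Assumptions 1–3 hold. Then, under $P=P_{\theta_0}$:*

(a) $\sup_x|F_n(x,\hat\theta)-F_n(x,\theta_0)|=O_P(n^{-1})$ *and* $\sup_x|\bar F_n(x,\hat\theta)-\bar F_n(x,\theta_0)|=O_P(n^{-3/2})$;

(b) $P\{T_n(\theta_0)\le c_n(\hat\theta)\}=\gamma+O(n^{-1})$ *and* $P\{|T_n(\theta_0)|\le\bar c_n(\hat\theta)\}=\gamma+O(n^{-2})$.

*Proof.* See Appendix A.4.

These are the rates known for smooth statistics of independent data under Cramér's condition. By Example 4, they hold for the parameters of a hidden Markov model even when the data are counts or take finitely many values.

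## A Appendix: Proofs

Fix $r$ and write $B=B_r$. Let $\underline q>0$ be a lower bound for the entries of all the matrices $Q_\theta$; it is also a lower bound for the entries of $\pi_\theta$. The positive constants $c$ and $C$ may change from line to line. They do not depend on $n$, $\theta$, $\xi$, or the words under consideration, unless these have been fixed. The sample size is assumed large, and $b=\lceil\log^2n\rceil$.

A quantity is *negligible* if it is $O(n^{-K})$ for every $K$, uniformly in $\theta$. We write $X_n=O_\prec(a_n)$ if $P_\theta(|X_n|>n^\epsilon a_n)$ is negligible for every $\epsilon>0$.

### A.1 Forgetting and Cumulants

For a word $y=y_1^t$, define
$$J(y)=\big(\partial^\alpha\{\ell(y_1^t,\theta)-\ell(y_1^{t-1},\theta)\}\big)_{|\alpha|\le r},\qquad \beta(y)=\max_{j\le t}\frac{B(y_j)}{1+t-j}.$$
For letters $x$ and $x'$, put
$$\mathrm{dist}(x,x')=\max_{s,\,|\alpha|\le r}\ \sup_\theta|\partial^\alpha\log g_\theta(x|s)-\partial^\alpha\log g_\theta(x'|s)|.$$
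By Assumption 1, every moment of $\beta(Y_1^t)$ is bounded uniformly in $t$ and $\theta$, even conditionally on the regimes.

**Lemma 1.** *There is $\rho\in(0,1)$ such that, for all words $y=y_1^t$ and $z=z_1^{t'}$ and all $k\le\min(t,t')$, we have $|J(y)|\le C\beta(y)^C$ and*
$$|J(y)-J(z)|\le C\{\beta(y)+\beta(z)\}^C\Big\{\rho^k+\sum_{j=0}^{k-1}\rho^j\,\mathrm{dist}(y_{t-j},z_{t'-j})\Big\}.$$
*The term $\rho^k$ may be omitted if $k=t=t'$.*

*Proof.* Let $v_t$ be the componentwise logarithm of $\pi_\theta^\top M_\theta(y_1^t)$. We regard it modulo constant vectors and use the oscillation norm. With $\mathbf g_t=(\log g_\theta(y_t|s))_s$,
$$v_t=\Psi(\theta,v_{t-1})+\mathbf g_t,\qquad\Psi(\theta,v)_j=\log\sum_ie^{v_i}Q_\theta(i,j).$$
The Jacobian $\partial\Psi/\partial v$ is a stochastic matrix whose $(j,i)$ entry is at least $\underline q\,e^{v_i}/\sum_ke^{v_k}$. Its Dobrushin coefficient is therefore at most $1-\underline q$. All derivatives of $\Psi$ of positive order are bounded, and $\|v_t\|\le CB(y_t)$.

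For $1\le|\alpha|\le r$, the chain rule gives
$$\partial^\alpha v_t=\frac{\partial\Psi}{\partial v}(\theta,v_{t-1})\,\partial^\alpha v_{t-1}+\partial^\alpha\mathbf g_t+\mathcal R_\alpha.\tag{A.1}$$
Here $\mathcal R_\alpha$ is a polynomial in the derivatives of $v_{t-1}$ of orders $1,\ldots,|\alpha|-1$, whose coefficients are bounded Lipschitz functions of $v_{t-1}$. We have
$$\beta(y_1^j)\le(1+t-j)\,\beta(y_1^t)\qquad(j\le t).\tag{A.2}$$
Iterating (A.1) and using induction on $|\alpha|$, we obtain $\|\partial^\alpha v_t\|\le C\beta(y_1^t)^C$.

Now align the two words at their right ends and subtract the recursions. At each step, the difference of order $|\alpha|$ is multiplied by at most $1-\underline q$. To it are added at most $C$ times the distance between the current letters, and the lower-order differences multiplied by a power of the current values of $\beta$. Iterate over the last $k$ steps. The initial differences are controlled by the first bound, and vanish if $k=t=t'$. By (A.2) and induction on $|\alpha|$, the claimed estimate holds for $\partial^\alpha v$ with any $\rho\in(1-\underline q,1)$, since this choice absorbs polynomial factors in the lag.

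Finally, $\ell(y_1^t,\theta)-\ell(y_1^{t-1},\theta)$ is at most $B(y_t)$ in modulus. It is a function of $(\theta,v_{t-1},\mathbf g_t)$ with bounded derivatives of positive order. Both estimates therefore pass to $J$. ∎

We next construct finitely dependent approximations to $J_t=J(Y_1^t)$. By minorization, we may write $S_t=\Xi(S_{t-1},U_t)$, where the $U_t$ are i.i.d. and $\Xi(\cdot,U_t)$ is constant with probability at least $\underline q$. Also write $Y_t=V_t(S_t)$, with independent i.i.d. vectors $V_t$. Call $(U_t,V_t)$ the innovation at time $t$, and $S_0$ the innovation at time $0$.

For $t\le2m$, put $J_t^{(m)}=J_t$. For $t>2m$, restart the chain in state 1 at time $t-2m$, and let $J_t^{(m)}$ be $J$ evaluated at the last $m$ resulting observations. These are the true observations with probability at least $1-(1-\underline q)^m$. Lemma 1 and Hölder's inequality give, for each $k$ and some $\rho_k<1$,
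$$\|J_t-J_t^{(m)}\|_{L^k}\le C\rho_k^m.\tag{A.3}$$
Moreover, $J_t^{(m)}$ depends only on the innovations at times in $[t-2m,t]$.

**Lemma 2.** *Every joint cumulant under $P_\theta$ of variables of the form $\partial^\alpha\ell_n(\theta')$ is $O(n)$, uniformly in $\theta$ and in the arguments $\theta'\in\Theta$. If these arguments all equal $\theta$, the cumulant is smooth in $\theta$, and each of its derivatives is $O(n)$.*

*Proof.* Suppose that two consecutive times among $t_1\le\cdots\le t_k$ differ by more than $2m$. Then any joint cumulant of coordinates of $J^{(m)}_{t_1},\ldots,J^{(m)}_{t_k}$ vanishes. By (A.3), the corresponding cumulant of the $J_{t_j}$ is exponentially small in the largest gap. Summing over the times proves the first claim.

Let $X=X_\theta(Y_1^n)$ be smooth in $\theta$, and suppose that it and each of its derivatives are bounded by polynomials in the variables $B_{r'}(Y_t)$, for some $r'$. Integration along segments of $\Theta$ and Fubini's theorem show that $E_\theta X$ is smooth, with
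$$\partial_vE_\theta X=E_\theta[\partial_vX+X\,\partial_v\ell_n(\theta)].\tag{A.4}$$
Applying this to the formal moment generating function yields
$$\partial_v\,\mathrm{cum}(X_1,\ldots,X_k)=\sum_j\mathrm{cum}(X_1,\ldots,\partial_vX_j,\ldots,X_k)+\mathrm{cum}(X_1,\ldots,X_k,\partial_v\ell_n(\theta)).$$
The second claim now follows from the first. ∎

By Lemma 2, each centered derivative of $\ell_n$ has $L^k$ norm $O(\sqrt n)$ for every $k$. By (A.4), $E_\theta\nabla\ell_n(\theta)=0$ and $E_\theta\nabla^2\ell_n(\theta)=-nI_n(\theta)$.

*Proof of Proposition 1.* Write the difference in (1) as a sum of differences of increments, starting at the first letter of $y$. By Lemma 1, each term converges as $m\to\infty$, and the terms decay geometrically, uniformly in $m$. So the limit exists, and $A(y)$ is unchanged when $y$ is padded with $o$'s on either side.

Let $c_0$ be the limiting score increment along $o^m$. Comparing increments by Lemma 1 gives
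$$|A(Y_1^n)+nc_0-\partial_u\ell_n(\theta_0)|\le C\sum_{t\le n}\rho^t\beta(Y_1^t)^C+C\beta(Y_1^n)^C,$$
which proves (2).

If $A$ is additive, then $A(Y_1^n)=\sum_tA(Y_t)$, and $|A(x)|\le CB(x)^C$ for each letter $x$. Take covariances with $\partial_v\ell_n(\theta_0)$ and use (2), (A.4) and stationarity. This gives
$$n\,u^\top I_n(\theta_0)v=n\,\partial_vE_\theta A(Y_1)\big|_{\theta_0}+O(\sqrt n).$$
Thus $Iu$, which is a positive multiple of $\nabla\psi(\theta_0)$, is the stated gradient. ∎

### A.2 Decay of Characteristic Functions

For a word $y$, put $F(y)=\sum_{1\le|\alpha|\le r}\xi_\alpha\partial^\alpha\ell(y,\theta)$, so that $F(Y_1^n)=\xi\cdot W_n$. We shall use the following consequence of the inequality $Q_\theta(s,s')\ge\underline q\,\pi_\theta(s')$.

**(M)** Given $(S_j,Y_j)_{j\le t}$, the law of $(Y_{t+j})_{j\ge1}$ dominates $\underline q$ times the law of $(Y_j)_{j\ge1}$.

A *template* consists of a length $l$ and a set of *free* sites in $\{1,\ldots,l\}$, with at least $b$ non-free sites at each end. For a word $y$ of length $l$, let $y^z$ be obtained by placing the letters $z$ at the free sites. Let $\nu$ be the product, over the free sites, of the measures $\min_sg_\theta(x|s)\,\mu(dx)$. Define
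$$\eta(y)=\iint|e^{iF(y^z)}-e^{iF(y^{z'})}|^2\,\nu(dz)\,\nu(dz').$$

**Lemma 3.** *For $|\xi|\le n^K$ and any template with $l\le n$, up to a negligible term,*
$$|E_\theta e^{i\xi\cdot W_n}|\le\exp\{-\tfrac14\underline q\lfloor n/l\rfloor E_\theta\eta(Y_1^l)\}.$$

*Proof.* Cut the sample into $\lfloor n/l\rfloor$ blocks $Y^{[j]}$ of length $l$ and a remainder. Let a superscript $\circ$ indicate that all free letters have been replaced by $o$. Outside an event of negligible probability, $\max_{t\le n}B(Y_t)\le n$. Restoring the free letters one block at a time and applying Lemma 1, we find
$$F(Y_1^n)=F(Y_1^{n,\circ})+\sum_j\{F(Y^{[j]})-F(Y^{[j],\circ})\}+O(|\xi|n^C\rho^b).$$
Indeed, an increment after the end of block $j$ is at least $b$ sites from its free letters. An affected increment inside the block is at least $b$ sites from the preceding blocks. The error term is negligible.

Condition on all regimes and all non-free letters. The free letters are then independent, and their law in each block dominates $\nu$. The conditional mean of $e^{iF(Y^{[j]})}$ therefore has squared modulus at most $1-\eta(Y^{[j]})/2$. It remains to bound $E_\theta\prod_j\{1-\eta(Y^{[j]})/4\}$, and (M), applied block by block, does so. ∎

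We shall place a short core word between two words $e^-$ and $e^+$ of length $b$. Given a large integer $b_0$, call $(e^-,e^+)$ *good* if:

- each of their letters within $b_0$ sites of the core satisfies $\mathrm{dist}(\cdot,o)\le1/b_0$;
- each of their letters at a distance $j>b_0$ from the core satisfies $B\le j$.

Given the regimes, the letters are independent, and $B(Y_t)>j$ has probability at most $Cj^{-2}$. Hence, under (C) or (D), the pair is good with conditional probability at least some $c(b_0)>0$, uniformly in the regimes, $n$ and $\theta$.

**Lemma 4.** *Let $(e^-,e^+)$ be good, and let $y$ and $y'$ be cores of the same fixed length.*

(i) *If their letters satisfy $B\le B_0$ for a fixed $B_0$, then, with $C$ independent of $b_0$,*
$$|F(e^-ye^+)-F(e^-y'e^+)|\le C|\xi|\sum_j\mathrm{dist}(y_j,y'_j).$$

(ii) *For fixed $y,y'$ and $\epsilon_0>0$, one can take $b_0$ large and $\delta$ and $\mathcal N$ small, independently of $n$, so that*
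$$\big|F(e^-ye^+)-F(e^-y'e^+)-|\xi|\{A(y)-A(y')\}\big|\le\epsilon_0|\xi|$$
*whenever $\theta\in\mathcal N$ and $\big|\xi/|\xi|-\bar u\big|\le\delta$.*

*Proof.* Number the sites from the start of the core. The prefix ending at site $t\ge1$ has $\beta\le Ct$. By Lemma 1, the difference of the two increments at site $t$ is at most $C|\xi|t^C\rho^t\sum_j\mathrm{dist}(y_j,y'_j)$. Summation gives (i).

For (ii), the same bound controls the tail of the series uniformly. For fixed $t$, Lemma 1 shows that replacing $e^-$ and $e^+$ by arbitrarily long strings of $o$'s changes the $t$-th term by at most $C_t(\rho^{b_0}+1/b_0)|\xi|$. Replacing $(\theta,\xi)$ by $(\theta_0,|\xi|\bar u)$ then changes it by at most $C_t(|\theta-\theta_0|+\delta)|\xi|$, by Lemma 1 with $r+1$ in place of $r$. In the limit, the resulting series is $|\xi|\{A(y)-A(y')\}$. ∎

The next lemma is the key step under (D). Choose words $y$ and $z$ with $A(yz)\ne A(y)+A(z)$. After padding on the outside, they have a common length $L\ge1$. For fixed $e^-$ and $e^+$, define
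$$\Delta(w)=F(e^-ywze^+)-F(e^-ywo^Le^+)-F(e^-o^Lwze^+)+F(e^-o^Lwo^Le^+).$$
This measures the interaction of $y$ and $z$ across the word $w$.

Put $\kappa=\exp\{(\log n)^{3/4}\}$, so that $\kappa=n^{o(1)}$. Call a letter $x$ *tame* if $B(x)\le\log\kappa$, and a word tame if all its letters are. A tame letter has $g_\theta(x|s)\ge1/\kappa$ for all $s$, so there are at most $\kappa$ tame letters.

**Lemma 5.** *Suppose (D) holds, and let $\mathcal N$ be a compact neighborhood of $\theta_0$ on which $Q_\theta$ is nonsingular. There is an integer $H=H(d,p,r)$ such that*
$$X(w)=\max\{|\Delta(wv)|:\ v\text{ tame of length less than }H\}$$
*satisfies $X(wx)\ge\kappa^{-C}X(w)$ for every word $w$ and every tame letter $x$. The constant $C$ does not depend on $\xi$, $e^-$, $e^+$ or $\theta\in\mathcal N$.*

*Proof.* **Step 1: a linear representation.** Let $\mathbb J$ be the finite-dimensional algebra of Taylor polynomials at $\theta$, truncated after order $r$. Regard $\pi$ and $M(x)$ as having entries in $\mathbb J$, and $\xi$ as a linear functional on $\mathbb J$ that vanishes on constants. A subscript $0$ denotes the constant term. Put
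$$a=\pi^\top M(e^-y),\quad a'=\pi^\top M(e^-o^L),\quad\varphi=M(ze^+)\mathbf 1,\quad\varphi'=M(o^Le^+)\mathbf 1.$$
Then $\Delta(w)=\xi(\log U-\log V)$, where
$$U=\{aM(w)\varphi\}\{a'M(w)\varphi'\},\qquad V=\{aM(w)\varphi'\}\{a'M(w)\varphi\}.$$
In $\mathbb J$ we have
$$\log U=\log U_0-\sum_{j=1}^r\frac1j\Big(1-\frac{U}{U_0}\Big)^j,$$
and likewise for $V$. Hence $f(w)=(U_0V_0)^r\Delta(w)$ is a homogeneous polynomial of degree $4r$ in the real coordinates of $(M(w)\varphi,M(w)\varphi')\in\mathbb J^{2d}$.

Let $\Pi(x)$ be the $4r$-th tensor power of the real linear map $M(x)\oplus M(x)$, and put $\Pi(w_1^k)=\Pi(w_1)\cdots\Pi(w_k)$. We obtain
$$f(w)=\lambda^\top\Pi(w)\omega,$$
with vectors $\lambda$ and $\omega$ that do not depend on $w$. Their dimension $N$ depends only on $(d,p,r)$.

For tame $x$, we have $\|\Pi(x)\|\le\kappa^C$. When the monomials of $\mathbb J$ are ordered by degree, the map $M(x)$ is block triangular with diagonal blocks $M_\theta(x)$. Since $\|M_\theta(x)^{-1}\|\le C\kappa$, every eigenvalue of $\Pi(x)$ has modulus at least $\kappa^{-C}$.

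**Step 2: an almost invariant quadratic form.** On $N\times N$ matrices, define
$$\mathcal T(G)=\sum_{x\text{ tame}}\Pi(x)G\,\Pi(x)^\top.$$
This linear map has norm at most $\kappa^C$. Put $H=N^2$ and $\Gamma=\sum_{j=0}^{H-1}\mathcal T^j(\omega\omega^\top)$. By the Cayley–Hamilton theorem, $\mathcal T^H=\sum_{j<H}c_j\mathcal T^j$ with $|c_j|\le\kappa^C$. Each $\mathcal T^j(\omega\omega^\top)$ is positive semidefinite. Consequently, for tame $x$,
$$\Pi(x)\Gamma\,\Pi(x)^\top\preceq\mathcal T(\Gamma)\preceq\kappa^C\Gamma.$$

It follows that the range of $\Gamma$ is invariant under $\Pi(x)$, and that $\Gamma^{-1/2}\Pi(x)\Gamma^{1/2}$ has norm at most $\kappa^C$ on this range. The determinant of this restricted map is a product of eigenvalues of $\Pi(x)$, so its modulus is at least $\kappa^{-C}$. Its smallest singular value is therefore at least $\kappa^{-C}$, for a larger $C$. This gives the reverse inequality
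$$\Pi(x)\Gamma\,\Pi(x)^\top\succeq\kappa^{-C}\Gamma.$$
Evaluating both sides at the vector $\Pi(w)^\top\lambda$, we get
$$\sum_vf(wxv)^2\ge\kappa^{-C}\sum_vf(wv)^2,\tag{A.5}$$
where the sums run over tame words of length less than $H$.

**Step 3: the denominators.** The vector $\varphi_0$ is $Q_\theta$ times a positive vector, so its entries are within a factor $1/\underline q$ of one another. For tame $v$ of length at most $H$, the vector $M_\theta(v)\varphi_0$ thus lies entrywise between $\kappa^{-C}\varphi_0$ and $\kappa^C\varphi_0$. The same holds for $\varphi_0'$. So $U_0V_0$ changes by a factor of at most $\kappa^C$ when $w$ is replaced by $wv$. The sums in (A.5) have at most $H\kappa^H$ terms, and the lemma follows. ∎

*Proof of Theorem 2.* By Lemma 3, it suffices to find, for each admissible $(\theta,\xi)$, a template with $l\le Cb$ and
$$E_\theta\eta(Y_1^l)\ge n^{-o(1)}\min(|\xi|^2,1).\tag{A.6}$$
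The bound in Lemma 3 is then at most $\exp(-n^{\epsilon})$ for $\epsilon\le1/2$, to which case we may restrict.

**Case (C).** Suppose $A$ were locally constant in each letter of each word. By connectedness it would vanish identically. Then (2) would contradict $u^\top Iu>0$. So there are a word $y^*$, a site in it, and a segment $[z_0,z_1]\subset\mathbb Y$ such that $A$ takes different values when $z_0$ and $z_1$ are placed at that site.

Use the template $e^-ye^+$, where $y$ has the length of $y^*$ and this site is the only free one. With probability at least $c$, the pair $(e^-,e^+)$ is good and the non-free letters of $y$ lie in a small fixed neighborhood of those of $y^*$. On this event, Lemma 4 has the following consequence. For all $h$ in a small fixed ball, $F$ is $C|\xi|$-Lipschitz along the segment $[z_0+h,z_1+h]$, and its endpoint values differ by at least $c|\xi|$.

The image under $F$ of the uniform law on such a segment therefore dominates $(C|\xi|)^{-1}$ times Lebesgue measure on an interval of length $c|\xi|$. For every complex number $\zeta$, the average of $|e^{iF}-\zeta|^2$ along the segment is then at least $c\min(|\xi|^2,1)$. Now average over $h$. The density of $\nu$ is bounded below on the union of the segments, and
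$$\eta=2\nu(\mathbb Y)\min_\zeta\int|e^{iF}-\zeta|^2\,d\nu.$$
This proves (A.6).

**Case (D).** Fix a good pair $(e^-,e^+)$. Lemma 4(ii), applied twice with $\epsilon_0$ small, gives $X(\varnothing)\ge|\Delta(\varnothing)|\ge c|\xi|$, where $\varnothing$ is the empty word.

In $\Delta(w)$, all increments before the position of $z$ cancel. The remaining ones form pairs that have at least $|w|$ final letters in common. By Lemma 1, every tame word $w$ of length $b$ thus satisfies
$$X(w)\le C|\xi|n^C\rho^b\le1.$$

Let $k_*$ be the first $k\ge0$ with $X(Y_1^k)\le1$. By Markov's inequality, $Y_1^b$ is tame with probability at least $1-Cb(\log n)^{-3}\ge1/2$. So, with probability at least $1/2$, we have $k_*\le b$ and $Y_1^{k_*}$ is tame. On this event, Lemma 5 gives
$$\kappa^{-C}\min(|\xi|,1)\le X(Y_1^{k_*})\le1.$$
Let $v$ be a tame word attaining the maximum in $X(Y_1^{k_*})$. Given $Y_1^{k_*}$, the next observations spell $v$ with probability at least $\kappa^{-H}$. Since $|e^{ix}-1|\ge2|x|/\pi$ for $|x|\le1$, we conclude that
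$$\sum_{k=0}^{b+H}E_\theta|e^{i\Delta(Y_1^k)}-1|^2\ge\kappa^{-C}\min(|\xi|^2,1).$$

Average this over independent $e^-$ and $e^+$, each distributed as $Y_1^b$. They form a good pair with probability at least $c$. Hence one deterministic $k\le b+H$ contributes at least $n^{-o(1)}\min(|\xi|^2,1)$ to the averaged sum.

Use the template consisting, in order, of $e^-$, $L$ free sites, a word $w$ of length $k$, $L$ free sites, and $e^+$. Each of the four fillings appearing in $\Delta$ has $\nu$-mass at least $c$. The triangle inequality then gives $\eta\ge c|e^{i\Delta(w)}-1|^2$. By (M), the joint law of $(e^-,w,e^+)$ dominates $\underline q^2$ times the product of its three marginals. This proves (A.6). ∎

### A.3 Edgeworth Expansions

Let $m_n=E_\theta W_n/n$ and $Z=\sqrt n(W_n/n-m_n)$. Let $K_j(s)=n^{-1}\mathrm{cum}_j(s\cdot W_n)$, and write $K_2(s)=s^\top\Sigma s$. By Lemma 2, $m_n$ and the coefficients of each $K_j$ are bounded, as is each of their $\theta$-derivatives. Define $a_n\in\mathbb R^D$ by
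$$a_n\cdot Z=\frac{\nabla\psi(\theta)^\top I_n(\theta)^{-1}\nabla\ell_n(\theta)}{\{n\,\nabla\psi(\theta)^\top I_n(\theta)^{-1}\nabla\psi(\theta)\}^{1/2}},$$
with zero coordinates for $|\alpha|\ge2$. Then $a_n^\top\Sigma a_n=1$. For $\mathcal N$ small and $n$ large, $a_n/|a_n|$ is as close to $\bar u$ as we wish.

**Lemma 6.** *Let $r=R+3$. Uniformly for $\theta$ in a neighborhood of $\theta_0$, we have $\hat\theta-\theta=O_\prec(n^{-1/2})$ and*
$$T_n(\theta)=h_n(Z)+O_\prec(n^{-(R+2)/2}),\qquad h_n(z)=a_n\cdot z+\sum_{j=1}^{R+1}n^{-j/2}P_j(z).$$
*Here $P_j$ is a homogeneous polynomial of degree $j+1$. Its coefficients, and each of their $\theta$-derivatives, are bounded uniformly in $n$.*

*Proof.* Put $k_n(\theta,\theta')=n^{-1}E_\theta\ell_n(\theta')$. By (A.4) and Lemma 2, this function and its $\theta'$-derivatives are Lipschitz in $(\theta,\theta')$, uniformly in $n$. The moment bounds, a net of mesh $1/n$ and Lemma 1 show that
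$$\sup_{\theta'}|\partial^\alpha_{\theta'}\{n^{-1}\ell_n(\theta')-k_n(\theta,\theta')\}|=O_\prec(n^{-1/2}).$$

By Assumption 2(ii), there is a ball $\mathcal N'\subset\mathrm{int}\,\Theta$ about $\theta_0$ such that $k_n(\theta,\cdot)$ is uniformly strongly concave on $\mathcal N'$ for $\theta\in\mathcal N'$. By Assumption 2(i), equicontinuity and compactness, $k_n(\theta,\theta)-k_n(\theta,\theta')\ge c$ for $\theta$ in a smaller ball and $\theta'\notin\mathrm{int}\,\mathcal N'$. Thus, outside an event of negligible probability, $\ell_n/n$ is uniformly strongly concave on $\mathcal N'$ and $\hat\theta$ is its critical point there. Since $\nabla\ell_n(\theta)=O_\prec(\sqrt n)$, the first claim follows.

For $w\in\mathbb R^D$, let $\mathcal L_w(h)=\sum_\alpha w_\alpha h^\alpha/\alpha!$. The vectors $m_n$ lie in a compact set on which $\mathcal L_w$ has no linear part and a negative definite quadratic part. Near this set, the implicit function theorem provides a smooth critical point $\vartheta(w)$ of $\mathcal L_w$, which vanishes on the set. At $w=W_n/n$, Taylor's theorem and strong concavity give
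$$\hat\theta=\theta+\vartheta(w)+O_\prec(n^{-r/2}),\qquad n^{-1}\nabla^2\ell_n(\hat\theta)=\nabla^2\mathcal L_w(\vartheta(w))+O_\prec(n^{-(r-1)/2}).$$
Substitution shows that $T_n(\theta)=\sqrt n\,G(\theta,W_n/n)+O_\prec(n^{-(r-1)/2})$, for a fixed smooth function $G$ with $G(\theta,m_n)=0$. Expanding $G$ about $m_n$ proves the lemma. ∎

For general polynomials $P_j$, define polynomials $\varpi_j$ through the following identity of formal power series in $\tau$:
$$e^{t^2/2}\sum_{j\ge0}\tau^j\varpi_j(t)=\bigg[\exp\Big\{t\sum_{j=1}^{R+1}\tau^jP_j(\nabla_s)\Big\}\exp\Big\{\sum_{j\ge0}\frac{\tau^jK_{j+2}(s)}{(j+2)!}\Big\}\bigg]_{s=ta_n}.\tag{A.7}$$
Then $\varpi_0=1$, and $\varpi_j(0)=0$ for $j\ge1$. Obtain $q_{j,n}$ from $\varpi_j$ by replacing $t^k$ with $-\mathrm{He}_{k-1}(x)$, where $\mathrm{He}_k$ is the $k$-th Hermite polynomial. Thus $q_{j,n}\phi$ has Fourier–Stieltjes transform $\varpi_j(it)e^{-t^2/2}$.

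Three properties can be read off from (A.7).

- **(P1)** $q_{j,n}$ involves only $P_1,\ldots,P_j$, and its coefficients are polynomials in those of the $P_k$, the $K_k$ and $a_n$.
- **(P2)** If each $P_j$ has the parity of $j+1$, then so does each $q_{j,n}$. This is because (A.7) is then invariant under $(t,s,\tau)\mapsto(-t,-s,-\tau)$.
- **(P3)** Adding a linear form $v\cdot z$ to $P_j$ adds $-(v^\top\Sigma a_n)x$ to $q_{j,n}(x)$.

**Lemma 7.** *Let $h_n(z)=a_n\cdot z+\sum_{j=1}^{R+1}n^{-j/2}P_j(z)$, where the $P_j$ are any polynomials with bounded degrees and coefficients. Uniformly in $x$ and in $\theta$ near $\theta_0$,*
$$P_\theta\{h_n(Z)\le x\}=\Phi(x)+\sum_{j=1}^Rn^{-j/2}q_{j,n}(x,\theta)\phi(x)+O(n^{-(R+1)/2}).$$

*Proof.* Let $\epsilon>0$ be small. Below, constants $C$ appearing in exponents do not depend on $\epsilon$.

**Step 1: $|t|\le n^\epsilon$.** Define $\tilde Z$ in the same way as $Z$, with $J_t$ replaced by $J_t^{(b)}1\{|J_t^{(b)}|\le n^\epsilon\}$ and with the sum centered at its own mean. By (A.3), every $L^k$ norm of $Z-\tilde Z$ is negligible. So are the differences between their cumulants of any fixed order.

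We use the following bound (Féray et al., 2016, Ch. 9). If $n$ real variables are bounded by $A_0$ and have a dependency graph of maximal degree less than $D_0$, then the $j$-th cumulant of their sum has modulus at most $2^{j-1}j^{j-2}nD_0^{j-1}A_0^j$.

Here $D_0=4b+1$. By polarization, for complex $\zeta$ with $|\zeta|\le Cn^\epsilon$,
$$|\mathrm{cum}_j(\zeta\cdot\tilde Z)|/j!\le n\,(Cbn^{2\epsilon-1/2})^j.$$
The cumulant series of $E_\theta e^{i\zeta\cdot\tilde Z}$ therefore converges in this region. It may be truncated at a sufficiently large fixed order with error $O(n^{-R-2})$. In the terms retained, replace the cumulants by those of $Z$, and expand the exponential of the terms of order three and higher.

For $|\mathrm{Im}\,\zeta|\le1$, the factor $e^{-\zeta^\top\Sigma\zeta/2}$ is bounded. So $E_\theta e^{i\zeta\cdot\tilde Z}$ equals the second exponential in (A.7), evaluated at $s=i\zeta$ and $\tau=n^{-1/2}$ and expanded through $\tau^{R+1}$, with error $O(n^{-(R+2)/2+C\epsilon})$. By Cauchy's estimates, this approximation may be differentiated at real $\zeta$.

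Now expand $\exp[it\{h_n(\tilde Z)-a_n\cdot\tilde Z\}]$ through order $R+1$, bounding the remainder by moments. Each resulting expectation is a derivative of $E_\theta e^{i\zeta\cdot\tilde Z}$ at $\zeta=ta_n$. We obtain
$$E_\theta e^{ith_n(Z)}=e^{-t^2/2}\sum_{j=0}^{R+1}n^{-j/2}\varpi_j(it)+O(n^{-(R+2)/2+C\epsilon}).\tag{A.8}$$

**Step 2: $n^\epsilon\le|t|\le n^{R+2}$.** Let $\chi$ be smooth, compactly supported, and equal to one on the unit ball. Put $f(z)=\chi(z/n^\epsilon)e^{ith_n(z)}$. Up to a negligible term,
$$E_\theta e^{ith_n(Z)}=E_\theta f(Z)=(2\pi)^{-D}\int\hat f(\zeta)\,E_\theta e^{i\zeta\cdot Z}\,d\zeta.$$

Fix a small $\delta'>0$. If $|\zeta-ta_n|\le\delta'|t|$, then $\zeta/\sqrt n$ or its negative satisfies the conditions of Theorem 2, with $\epsilon/2$ in place of $\epsilon$. This region has polynomial volume, and $|\hat f|\le Cn^{D\epsilon}$. Its contribution is therefore negligible.

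Suppose instead that $|\zeta-ta_n|>\delta'|t|$. On the support of $f$, all derivatives of $h_n(z)-a_n\cdot z$ are $o(1)$. In the direction of $\zeta-ta_n$, the phase $th_n(z)-\zeta\cdot z$ thus has derivative at least $|\zeta-ta_n|/2$ in modulus. Its higher derivatives are $O(|\zeta-ta_n|)$. Integrating by parts $k$ times gives
$$|\hat f(\zeta)|\le C_kn^{D\epsilon}|\zeta-ta_n|^{-k}.$$
Since $k$ is arbitrary and $|t|\ge n^\epsilon$, this contribution is also negligible. The main term of (A.8) is negligible here too, so (A.8) holds in this range as well.

**Step 3: smoothing.** We apply Esseen's inequality (Feller, 1971, Sec. XVI.3). Let $F_1$ be a distribution function, and let $F_2$ have limits $0$ and $1$ at $\mp\infty$ and an integrable derivative bounded by $C_0$. Then their Fourier–Stieltjes transforms satisfy
$$\sup_x|F_1(x)-F_2(x)|\le\frac1\pi\int_{-T}^T\frac{|\hat F_1(t)-\hat F_2(t)|}{|t|}\,dt+\frac{24C_0}{\pi T}.$$
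Take $F_1$ to be the distribution function of $h_n(Z)$, take $F_2$ to be the expansion through order $R+1$, and take $T=n^{R+2}$. For $|t|\le1/T$, the integrand is bounded, because first moments are bounded. Elsewhere we use (A.8). The total error is $O(n^{-(R+2)/2+C\epsilon}\log n)$. Choosing $\epsilon$ small and dropping the last term of the expansion proves the lemma. ∎

*Proof of Theorem 1.* The approximation in Lemma 7 has a bounded derivative in $x$. The remainder in Lemma 6 therefore changes the distribution function by $O(n^{-(R+1)/2})$. The statements about the polynomials follow from Lemmas 2 and 6, (P1) and (P2). ∎

### A.4 Bootstrap Inference

*Proof of Theorem 3.* Take $R=3$ and $r=6$. By Theorem 1 and parity, uniformly in $\theta\in\mathcal N$ and $x$ (with $x\ge0$ in the second line),
$$F_n(x,\theta)=\Phi(x)+n^{-1/2}q_{1,n}(x,\theta)\phi(x)+O(n^{-1}),$$
$$\bar F_n(x,\theta)=2\Phi(x)-1+2n^{-1}q_{2,n}(x,\theta)\phi(x)+O(n^{-2}).$$
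The coefficients are uniformly Lipschitz in $\theta$, and the proof of Lemma 6 gives $\hat\theta-\theta_0=O_P(n^{-1/2})$. This proves (a).

For (b), let $z=\Phi^{-1}(\gamma)$ and $\bar z=\Phi^{-1}((1+\gamma)/2)$. Inverting the two expansions gives, uniformly on $\mathcal N$,
$$c_n(\theta)=z-n^{-1/2}q_{1,n}(z,\theta)+O(n^{-1}),\qquad\bar c_n(\theta)=\bar z-n^{-1}q_{2,n}(\bar z,\theta)+O(n^{-2}).$$
By the proof of Lemma 6, $\hat\theta-\theta_0$ is $n^{-1/2}$ times a linear form in $Z$, plus $n^{-1}$ times a quadratic form in $Z$, plus $O_\prec(n^{-3/2})$. We substitute this into $q_{1,n}$ and $q_{2,n}$, whose $\theta$-derivatives are bounded.

Outside an event of negligible probability, the one-sided event lies between the two events
$$\{h_n(Z)+n^{-1}v\cdot Z\le c_n(\theta_0)\pm Cn^{-1}\},$$
for a bounded vector $v$. By (P1), the added term does not affect $q_{1,n}$. Lemma 7 then shows that both events have probability $\gamma+O(n^{-1})$.

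Similarly, the symmetric event lies between the two events
$$\{|h_n(Z)|\le x-\varrho(Z)\},\qquad x=\bar c_n(\theta_0)\pm Cn^{-2}.$$
Here $\varrho(Z)=n^{-3/2}v\cdot Z+n^{-2}\tilde P(Z)$, where $v$ is bounded and $\tilde P$ is quadratic with bounded coefficients. Since $|\varrho(Z)|<x$ except with negligible probability, each of these events has, up to a negligible term, probability
$$P\{h_n(Z)+\varrho(Z)\le x\}-P\{h_n(Z)-\varrho(Z)<-x\}.$$
By Lemma 7, (P1) and (P3), the presence of $\varrho$ changes each of the two probabilities by
$$-n^{-3/2}(v^\top\Sigma a_n)\,x\,\phi(x)+O(n^{-2}).$$
The leading changes cancel. The difference is therefore $\bar F_n(x,\theta_0)+O(n^{-2})=\gamma+O(n^{-2})$. ∎
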